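\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\newtheorem{assumm}{Assumption}
\renewcommand{\theassumm}{\Alph{assumm}}
\newcommand{\Mo}{\mathcal M_o}
\newcommand{\Mc}{\mathcal M_o^c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}

\title{A short existence proof for discounted continuous-time constrained Markov decision processes in Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a corrected form of the main theorem of Guo and Song (2011), on the compactness of occupation measures and the existence of constrained optimal policies for discounted continuous-time Markov decision processes (MDPs). First, nonexplosion and a moment bound are obtained from one telescoping sum. Second, occupation measures are characterized among probability measures by a balance \emph{inequality}. This inequality survives ordinary weak limits, so compactness follows from Prohorov's theorem, with \emph{no growth bound} on the transition rates. Finally, we show that the theorem as printed is false without an integrability condition on the negative parts of the costs. We determine exactly for which dynamics it holds for all the costs it admits, and our proof covers all such dynamics.
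\end{abstract}

\noindent\textit{AMS subject classifications.} 90C40, 60J27.

\noindent\textit{Key words.} Continuous-time Markov decision process, unbounded transition rates, occupation measure, balance inequality, constrained optimal policy.

\section{Introduction}

Guo and Song \cite{GS} study discounted continuous-time MDPs with constraints, allowing Polish state and action spaces, unbounded transition rates, costs unbounded in both directions, and policies that depend on state histories. Their main theorem \cite[Theorem 3.11]{GS} asserts that the set $\Mo$ of occupation measures and its feasible part $\Mc$ are compact, and that a constrained optimal policy exists.

The proofs of such results that we know fall into two groups. (i)~The direct proofs \cite{GP,GS,PZ} rest on a forward Kolmogorov equation for the controlled process. In \cite{GS}, nonexplosion is shown by truncating the rates, and the forward equation is derived from dual predictable projections. Solutions of the resulting balance equation are then identified using an equation for value functions from \cite{G07}, and a weighted weak topology is developed in order to pass to the limit. The last two steps use a growth bound on the rates. (ii)~The indirect proofs rest on Feinberg's reduction to discrete time \cite{F04,F12}. For costs unbounded from below this is carried out in \cite{GPZ}, which combines the sufficiency of Markov policies (see \cite{FMS}), a transformation and a nonexplosion criterion for nonhomogeneous jump processes, and the reduction itself. One is then left with a constrained total-cost problem in discrete time, which has its own existence theory \cite{DHP}. The hypotheses of \cite{GPZ} differ from those of \cite{GS}; for instance, the total jump rate must be continuous.

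The proof given here uses none of this machinery. Beyond the construction of the process, it needs only basic measure theory and Prohorov's theorem.

First, two identities for a single sojourn turn the drift condition into a telescoping sum. This gives nonexplosion, a moment bound and the balance equation together (Theorem \ref{t1} below).

Second, we keep only \emph{one half} of the balance equation. A probability measure satisfying this inequality dominates the occupation measure of a randomized stationary policy, and equals it because both have mass one (Theorem \ref{t2}). The inequality involves only continuous functions that are bounded from below, so it defines a weakly closed set. Compactness and existence follow at once (Theorem \ref{t3}).

Third, we must point out that \emph{\cite[Theorem 3.11]{GS} is false as printed}; see Example \ref{e1}. Its costs are bounded by a weight $w$, whereas compactness holds only in the topology of a smaller weight $w'$. We prove the assertion on $\Mo$ as printed, under fewer assumptions. We prove the assertions on $\Mc$ and on optimal policies when the negative parts of the costs are uniformly integrable, for which a lower bound $c_n\ge -M'w'$ suffices. This repair is sharp: if the printed theorem holds for given dynamics and all the costs it admits, then all these costs satisfy our condition (Theorem \ref{t4}).

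Several ingredients are known. The sojourn identities underlie Feinberg's occupancy measures \cite{F04,F12}. The domination step is the minimal-solution argument that goes back to Feller \cite{Fe} and is used for total-cost MDPs in \cite{A99,DHP}. Costs are bounded by the smaller weight in \cite{PZ}. The need for uniform integrability in discrete time is shown in \cite{FJN}, and Example \ref{e1} is a continuous-time analog of Example 4 there. Our simplification consists in using the inequality and the total mass to obtain closedness, together with the short derivation of nonexplosion.

Section \ref{s2} describes the model. Section \ref{s3} states the results, Section \ref{s4} gives two examples, and Section \ref{s5} contains the proofs.

\section{The model and the constrained problem}\label{s2}

\textit{Notation.} For a separable metrizable space $X$, let $C_b(X)$ be the bounded continuous functions and $\cP(X)$ the Borel probability measures on $X$, the latter with the usual weak topology. We write $\mu(u):=\int u\,d\mu$ and $u^\pm:=\max\{\pm u,0\}$, and $I_D$ is the indicator of $D$. A function of the state is also regarded as a function of the state--action pair, and $\hat\eta$ is the state marginal of a measure $\eta$ on such pairs.

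The model is that of \cite{GS}:
\[
\{S,\ (A(x)\subseteq A,\ x\in S),\ q(\cdot|x,a),\ r(x,a),\ (c_n(x,a),d_n,\ 1\le n\le N)\}.
\]
Here $S$ and $A$ are Polish spaces and $K:=\{(x,a): a\in A(x)\}$ is Borel. The reward $r$ and the costs $c_n$ are real measurable functions on $K$, the $d_n$ are real numbers, and $c_0:=-r$. The transition rates form a signed kernel
\[
q(dy|x,a)=\tilde q(dy|x,a)-\lambda(x,a)\delta_x(dy),
\]
where $\tilde q$ is a nonnegative kernel with $\tilde q(\{x\}|x,a)=0$ and total mass $\lambda(x,a)$. It is assumed that $q^*(x):=\sup_{a\in A(x)}\lambda(x,a)<\infty$ for each $x$. For a real measurable function $g$ on $S$, bounded or nonnegative, put
\[
Jg(x,a):=\int_S g(y)\tilde q(dy|x,a),\qquad Qg:=Jg-\lambda g .
\]

\begin{defn}
A \emph{policy} $\pi$ is a sequence of stochastic kernels $\pi_k(da|h_k,t)$, $k\ge0$, concentrated on $A(x_k)$. Here $h_k=(x_0,\theta_1,x_1,\ldots,\theta_k,x_k)$ lists the states and sojourn times up to the $k$th jump, and $t>0$ is the time since that jump. The policy is \emph{randomized stationary} if $\pi_k(da|h_k,t)=\phi(da|x_k)$ for a single kernel $\phi$. The two classes are denoted by $\Pi$ and $\Pi_s$.
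\end{defn}

These are the predictable policies of \cite{GS}, written sojourn by sojourn as in \cite[Lemma 3.3]{J}. For $u\ge0$ on $K$, abbreviate
\[
\pi_k[u](t):=\int_A u(x_k,a)\pi_k(da|h_k,t),\qquad
G_k(t):=\exp\Bigl(-\int_0^t\pi_k[\lambda](s)\,ds\Bigr).
\]
Fix $\gamma\in\cP(S)$ and a discount factor $\alpha>0$. The law $P^\pi_\gamma$ of the states $X_k$ and sojourn times $\Theta_k$ is defined by $X_0\sim\gamma$ and
\begin{equation}\label{law}
\begin{split}
P^\pi_\gamma(\Theta_{k+1}>t\,|\,h_k)&=G_k(t),\\
P^\pi_\gamma(\Theta_{k+1}\in dt,\ X_{k+1}\in D\,|\,h_k)&=G_k(t)\,\pi_k[JI_D](t)\,dt .
\end{split}
\end{equation}
Let $T_0:=0$, $T_k:=\Theta_1+\cdots+\Theta_k$ and $T_\infty:=\lim_kT_k$. After an infinite sojourn there are no further jumps. In the expectations below, terms indexed by $k$ are zero on $\{T_k=\infty\}$.

\begin{defn}
The \emph{occupation measure} of $\pi$ is the measure $\eta^\pi:=\sum_{k\ge0}\eta_k$ on $K$, where
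\begin{equation}\label{occ}
\eta_k(u):=\alpha E^\pi_\gamma\int_{T_k}^{T_{k+1}}e^{-\alpha t}\,\pi_k[u](t-T_k)\,dt .
\end{equation}
Its total mass is $\eta^\pi(1)=1-E^\pi_\gamma e^{-\alpha T_\infty}\le1$.
\end{defn}

The expected discounted costs are $V_n(\pi):=\eta^\pi(c_n)/\alpha$, and the expected discounted reward is $V_r(\pi):=-V_0(\pi)$. Whenever we use them, our assumptions give $\eta^\pi(c_n^-)<\infty$. The constrained problem is
\begin{equation}\label{P}
\text{maximize } V_r(\pi)\text{ over }U:=\{\pi\in\Pi: V_n(\pi)\le d_n,\ 1\le n\le N\}.
\end{equation}
As in \cite{GS}, $U$ is assumed nonempty throughout. A solution of (\ref{P}) is called \emph{constrained optimal}. Put
\[
\Mo:=\{\eta^\pi:\pi\in\Pi\},\qquad \Mc:=\{\eta^\pi:\pi\in U\}.
\]

Assumptions A, B and C are those of \cite{GS}, with the same numbering.

\begin{assumm}
There are a continuous $w\ge1$ on $S$, constants $\rho,b\ge0$ and a nondecreasing sequence of sets $S_m\subseteq S$ such that:
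\begin{enumerate}
\item[(1)] $Qw\le\rho w+b$ on $K$;
\item[(2)] $\inf_{x\notin S_m}w(x)\to\infty$, where $\inf\varnothing:=\infty$;
\item[(3)] $S_m\uparrow S$, and $q^*$ is bounded on each $S_m$.
\end{enumerate}
\end{assumm}

We use A(2) and A(3) only through their consequence that, for each $R$, there is a finite constant $L_R\ge0$ with
\begin{equation}\label{loc}
\lambda(x,a)\le L_R\qquad\text{whenever } w(x)<R .
\end{equation}

\section{Main results}\label{s3}

The results are arranged in three subsections, and all of them are proved in Section \ref{s5}.

\subsection{Nonexplosion and finiteness}

\begin{assumm}\mbox{}
\begin{enumerate}
\item[(1)] $|c_n|\le Mw$ on $K$ for $0\le n\le N$, with a constant $M>0$.
\item[(2)] $\alpha>\rho$.
\item[(3)] $\gamma(w)<\infty$.
\end{enumerate}
\end{assumm}

\begin{theorem}\label{t1}
Under Assumptions A, B(2) and B(3), every $\pi\in\Pi$ satisfies:
\begin{enumerate}
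\item[(a)] $\eta^\pi(w)\le C:=(\alpha\gamma(w)+b)/(\alpha-\rho)$;
\item[(b)] $P^\pi_\gamma(T_\infty=\infty)=1$, and so $\eta^\pi\in\cP(K)$;
\item[(c)] for $\eta=\eta^\pi$ and every measurable $g\ge0$ on $S$,
\begin{equation}\label{bal}
\alpha\gamma(g)+\eta(Jg)=\eta((\alpha+\lambda)g).
\end{equation}
\end{enumerate}
\end{theorem}

Taking $\gamma=\delta_x$ and any $\alpha>\rho$ in (b) gives nonexplosion from every state under Assumption A alone.

\subsection{Compactness and existence of constrained optimal policies}

Each $\eta\in\cP(K)$ disintegrates as $\eta(dx,da)=\hat\eta(dx)\phi^\eta(da|x)$ with $\phi^\eta\in\Pi_s$. [On the Borel $\hat\eta$-null set where a given version is not concentrated on $A(x)$, replace it by $\pi_0(\cdot|x,1)$ for some $\pi\in U$.]

Let $\cG$ be the set of nonnegative $g\in C_b(S)$ that vanish outside $\{w<R\}$ for some $R$. By (\ref{loc}),
\begin{equation}\label{below}
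\text{for } g\in\cG,\quad (\alpha+\lambda)g\text{ is bounded and } Qg-\alpha g\text{ is bounded from below}.
\end{equation}

\begin{theorem}\label{t2}
Under Assumptions A, B(2) and B(3), a measure $\eta\in\cP(K)$ belongs to $\Mo$ if and only if
\begin{equation}\label{ineq}
\alpha\gamma(g)+\eta(Qg-\alpha g)\le0\qquad\forall g\in\cG .
\end{equation}
In that case $\eta$ is the occupation measure of $\phi^\eta$.
\end{theorem}

\begin{assumm}\mbox{}
\begin{enumerate}
\item[(1)] The functions $c_0,\ldots,c_N$ and $Qg$, for each $g\in C_b(S)$, are continuous on $K$.
\item[(2)] There are a measurable $w'\ge1$ on $S$ and compact sets $K_m\uparrow K$ such that
\[
\varepsilon_m:=\sup_{(x,a)\in K\setminus K_m}w'(x)/w(x)\to0\qquad(\sup\varnothing:=0).
\]
\item[(3)] $q^*\le Lw$ on $S$ for a constant $L$.
\end{enumerate}
\end{assumm}

The \emph{$w'$-weak topology} is generated by the maps $\eta\mapsto\eta(u)$, where $u$ is continuous on $S\times A$ and $|u|/w'$ is bounded. We call a function $u\ge0$ on $K$ \emph{uniformly integrable} if
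\[
\lim_{j\to\infty}\ \sup_{\eta\in\Mo}\eta((u-j)^+)=0 .
\]
The following condition is the one missing from \cite[Theorem 3.11]{GS}.

\begin{assumm}
The functions $c_0^-,\ldots,c_N^-$ are uniformly integrable.
\end{assumm}

Our main result needs neither B(1) nor C(3).

\begin{theorem}\label{t3}
Let Assumptions A, B(2), B(3), C(1) and C(2) hold.
\begin{enumerate}
\item[(a)] The weak and $w'$-weak topologies coincide on $\Mo$, and $\Mo$ is metrizable and compact.
\item[(b)] Under Assumption D, the set $\Mc$ is also metrizable and compact, and some $\phi\in\Pi_s$ is constrained optimal.
\item[(c)] Assumption D holds if $c_n\ge-M'w'$ on $K$ for $0\le n\le N$, with a constant $M'>0$.
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite[Theorem 3.11]{GS}, the $w'$-weak compactness of $\Mo$ and $\Mc$ and the existence of a constrained optimal policy are asserted under A, B and C. The argument there establishes relative compactness in the $w'$-weak topology, but uses $w$-weak convergence both for closedness and for the limits of the costs. Part (a) closes the first gap at no price. The second cannot be closed, by Example \ref{e1}. The bound in (c) holds in \cite[Example 4.1]{GS}, where $w=x^4+1$, $w'=x^2+1$ and the costs are $w'$-bounded. In \cite{PZ} the costs are also $w'$-bounded, but $(q^*+1)w'\le Lw$ is required in addition; see the account in \cite[Section 3.1]{GPZ}.
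\end{rem}

The next result identifies the dynamics for which the printed statement is true. It is not used in the proof of Theorem \ref{t3}.

\begin{theorem}\label{t4}
Let Assumptions A, B(2), B(3) and C(2) hold, and let $Qg$ be continuous for each $g\in C_b(S)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The function $w$ is uniformly integrable (so that B(1) implies Assumption D).
\item[(ii)] For all $N$, all continuous $c_0,\ldots,c_N$ satisfying B(1), and all $d_n$ with $U\neq\varnothing$, the set $\Mc$ is compact and a constrained optimal policy exists.
\item[(iii)] For every continuous reward with $0\le r\le w$, the function $V_r$ attains its supremum over $\Pi$.
\end{enumerate}
\end{theorem}

\subsection{Solvability by linear programming}

The linear program of \cite{GS} is to minimize $\eta(c_0)/\alpha$ over those $\eta\in\cP(K)$ for which $\eta(w)<\infty$, $\eta(c_n)\le\alpha d_n$ for $1\le n\le N$, and
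\begin{equation}\label{LP}
\alpha\hat\eta(D)=\alpha\gamma(D)+\int_Kq(D|x,a)\eta(dx,da)
\end{equation}
for all Borel sets $D$ on which $q^*$ is bounded.

\begin{cor}\label{c1}
Under the assumptions of Theorem \ref{t3}(b), the feasible set of this program is $\Mc$. The program has an optimal solution, and $\phi^{\eta^*}$ is constrained optimal for every optimal solution $\eta^*$.
\end{cor}

\section{Examples}\label{s4}

The first example disproves the printed form of \cite[Theorem 3.11]{GS}, even for bounded rates. Compare \cite[Example 4]{FJN} in discrete time.

\begin{exm}\label{e1}
Let $S:=\{0,1,2,\ldots\}$ and $A:=\{0\}\cup\{1/j:j\ge1\}$, with $A(0):=A$ and $A(x):=\{0\}$ for $x\ge1$. Let
\[
q(\cdot|0,1/j):=(\delta_j-\delta_0)/j,\qquad q(\cdot|x,0):=0,\qquad r(x,a):=x,
\]
and take $\alpha:=1$, $\gamma:=\delta_0$, $N:=1$, $c_1:=0$ and $d_1:=0$. Thus $U=\Pi$.

Assumptions A, B and C hold with $w(x):=x+1$, $w':=1$, $\rho:=0$, $b=M=L:=1$, $S_m:=\{0,\ldots,m\}$ and $K_m:=K\cap(S_m\times A)$. Indeed, $Qw\le1$ and $q^*\le1$. The only nonisolated point of $K$ is $(0,0)$, and for bounded $g$ we have $Qg(0,1/j)=(g(j)-g(0))/j\to0=Qg(0,0)$.

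Apply (\ref{bal}) to $g(x):=x$. Since $\lambda g=0$ and $Jg=I_{\{x=0,\,a\ne0\}}$, every policy satisfies
\[
V_r(\pi)=\eta^\pi(g)=\eta^\pi(\{x=0,\ a\neq0\})\le\hat\eta^\pi(\{0\}).
\]
If $\hat\eta^\pi(\{0\})=1$, then $\eta^\pi(g)=0$. Hence $V_r(\pi)<1$ for every $\pi$. The stationary policy $f_j$ with $f_j(0)=1/j$ has
\[
\eta^{f_j}=\frac{j}{j+1}\,\delta_{(0,1/j)}+\frac1{j+1}\,\delta_{(j,0)},\qquad V_r(f_j)=\frac j{j+1}\to1 .
\]
So \emph{no optimal policy exists}.

Now take $c_1:=-r$ and $d_1:=-1/2$ instead. Every $\eta^{f_j}$ lies in $\Mc$, but their weak limit $\delta_{(0,0)}$ does not. So \emph{$\Mc$ is not compact}.
\end{exm}

The second example shows how little Theorem \ref{t3} asks of the rates.

\begin{exm}\label{e2}
Let $S:=\mathbb R$, $A=A(x):=[0,1]$ and
\[
q(\cdot|x,a):=e^{x^2}(\delta_{x+a}+\delta_{x-a}-2\delta_x).
\]
Let $\alpha>0$, and let $\gamma$ have a finite first moment. Put $w(x):=1+|x|$, $w':=\sqrt w$, $S_m:=[-m,m]$ and $K_m:=S_m\times A$. Then $Qw=2e^{x^2}(a-|x|)^+\le2e$, and $Qg$ is continuous for $g\in C_b(S)$. By Theorem \ref{t3}, every feasible problem with continuous costs $c_n\ge-M'w'$, $0\le n\le N$, has a constrained optimal policy. Here C(3) fails. Also, $\lambda=2e^{x^2}I_{\{a>0\}}$ is discontinuous, so the continuity condition of \cite{GPZ} fails.
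\end{exm}

\section{Proofs of the main results}\label{s5}

We use the following standard facts about a separable metrizable space $X$; see \cite[Chapter 7]{BS} and \cite[Chapter 1]{Bi}. Finite Borel measures on $X$ are outer regular. The space $\cP(X)$ is metrizable, and its tight subsets are relatively compact (Prohorov's theorem). The weak topology of $\cP(K)$ is the one inherited from $\cP(S\times A)$. Finally,
\begin{equation}\label{lsc}
\eta\mapsto\eta(u)\text{ is lower semicontinuous if $u$ is continuous and bounded from below},
\end{equation}
because $\eta(u)=\sup_j\eta(\min\{u,j\})$.

\begin{proof}[Proof of Theorem \ref{t1}]
Define measures on $S$ by $\nu_k(g):=\alpha E^\pi_\gamma[e^{-\alpha T_k}g(X_k)]$, so that $\nu_0=\alpha\gamma$. Conditioning on $h_k$ in (\ref{occ}) gives
\[
\eta_k(u)=\alpha E^\pi_\gamma\Bigl[e^{-\alpha T_k}\int_0^\infty e^{-\alpha t}G_k(t)\,\pi_k[u](t)\,dt\Bigr].
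\]
Hence, for all measurable $g\ge0$ on $S$,
\begin{equation}\label{soj}
\eta_k((\alpha+\lambda)g)=\nu_k(g),\qquad \eta_k(Jg)=\nu_{k+1}(g).
\end{equation}
The first identity holds because $(\alpha+\pi_k[\lambda](t))e^{-\alpha t}G_k(t)$ is a.e.\ the derivative of the absolutely continuous function $-e^{-\alpha t}G_k(t)$, and so has integral one. The second is the second line of (\ref{law}). Summing (\ref{soj}) over $k$ proves (c).

Assumption A(1) reads $Jw+(\alpha-\rho)w\le(\alpha+\lambda)w+b$. Integrating against $\eta_k$ gives
\[
\nu_{k+1}(w)+(\alpha-\rho)\eta_k(w)\le\nu_k(w)+b\,\eta_k(1).
\]
Since $\nu_0(w)<\infty$ and $\sum_k\eta_k(1)\le1$, these inequalities telescope to
\begin{equation}\label{tel}
\nu_k(w)+(\alpha-\rho)\sum_{i<k}\eta_i(w)\le\alpha\gamma(w)+b\qquad\forall k\ge0,
\end{equation}
which proves (a). By (\ref{soj}), (\ref{loc}) and (\ref{tel}), for each $R>0$,
\[
\alpha E^\pi_\gamma e^{-\alpha T_\infty}\le\nu_k(1)\le\nu_k(I_{\{w<R\}})+\frac{\nu_k(w)}R
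\le(\alpha+L_R)\eta_k(1)+\frac{\alpha\gamma(w)+b}R .
\]
Here $\eta_k(1)\to0$, being the general term of a convergent series. Letting $k\to\infty$ and then $R\to\infty$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By (\ref{below}), condition (\ref{ineq}) is equivalent to
\begin{equation}\label{ineq2}
\alpha\gamma(g)+\eta(Jg)\le\eta((\alpha+\lambda)g)\qquad\forall g\in\cG .
\end{equation}
So it is necessary, by Theorem \ref{t1}(c).

Conversely, let $\eta\in\cP(K)$ satisfy (\ref{ineq2}). Put $\phi:=\phi^\eta$ and
\[
\ell(x):=\alpha+\int_A\lambda(x,a)\phi(da|x),\qquad
H(dy|x):=\frac1{\ell(x)}\int_A\tilde q(dy|x,a)\phi(da|x),
\]
and note that $\alpha\le\ell(x)\le\alpha+q^*(x)<\infty$. With $\sigma(dx):=\ell(x)\hat\eta(dx)$, inequality (\ref{ineq2}) says that
\begin{equation}\label{super}
\alpha\gamma+\sigma H\le\sigma
\end{equation}
when both sides are tested on $\cG$.

In fact (\ref{super}) holds on all Borel sets. If $D$ is an open subset of $\{w<R\}$, then $I_D$ is the increasing limit of the functions $\min\{1,j\operatorname{dist}(\cdot,S\setminus D)\}\in\cG$, so (\ref{super}) holds for $D$. By (\ref{loc}), $\sigma$ is finite on the open set $\{w<R\}$, so its outer regularity extends the inequality to Borel subsets of $\{w<R\}$. Now let $R\to\infty$.

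Iterating (\ref{super}) gives $\sigma\ge\sum_{k\ge0}\alpha\gamma H^k$. For the policy $\phi$ we have $\eta_k(dx,da)=\hat\eta_k(dx)\phi(da|x)$, so (\ref{soj}) reads $\nu_k=\ell\hat\eta_k$ and $\nu_{k+1}=\nu_kH$. Therefore
\[
\ell\hat\eta=\sigma\ge\sum_{k\ge0}\alpha\gamma H^k=\sum_{k\ge0}\nu_k=\ell\hat\eta^\phi .
\]
Integrating $I_D/\ell$ gives $\hat\eta(D)\ge\hat\eta^\phi(D)$ for every Borel $D$. Both measures have mass one, the second by Theorem \ref{t1}(b), so they are equal. Since $\eta$ and $\eta^\phi$ have the same kernel $\phi$, we conclude that $\eta=\eta^\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $g\in\cG$, the function $Qg-\alpha g$ is continuous and bounded from below. By (\ref{lsc}) and Theorem \ref{t2}, $\Mo$ is weakly closed in $\cP(K)$. By Theorem \ref{t1}(a),
\begin{equation}\label{tail}
\sup_{\eta\in\Mo}\eta(w'I_{K\setminus K_m})\le C\varepsilon_m\to0 .
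\end{equation}
As $w'\ge1$, the set $\Mo$ is tight. Hence it is weakly compact and metrizable.

Let $u$ be continuous on $K$. If $u\ge-M'w'$, then $(u^--j)^+\le M'w'I_{K\setminus K_m}$ as soon as $j\ge\sup_{K_m}u^-$. So $u^-$ is uniformly integrable by (\ref{tail}), which proves (c).

Whenever $u^-$ is uniformly integrable, the numbers $e_j:=\sup_{\eta\in\Mo}\eta((u^--j)^+)$ are finite and tend to zero. Since $\max\{u,-j\}=u+(u^--j)^+$,
\[
\eta(u)=\sup_j\,[\eta(\max\{u,-j\})-e_j]\qquad\forall\eta\in\Mo .
\]
By (\ref{lsc}), the map $\eta\mapsto\eta(u)\in(-\infty,\infty]$ is then weakly lower semicontinuous on $\Mo$.

If $|u|/w'$ is bounded, this applies to both $u$ and $-u$, so $\eta\mapsto\eta(u)$ is finite and weakly continuous on $\Mo$. As such functions $u$ include the bounded continuous ones, the two topologies agree on $\Mo$. This proves (a).

Under Assumption D it applies to each $c_n$. Thus $\Mc$ is a nonempty closed subset of $\Mo$, and $\eta(c_0)$ attains its minimum over $\Mc$ at some $\eta^*$. By Theorem \ref{t2}, the policy $\phi^{\eta^*}$ has occupation measure $\eta^*$, so it is constrained optimal. This proves (b).
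\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Under B(1) we have $(c_n^--j)^+\le M(w-j/M)^+$, so (i) implies (ii) by Theorem \ref{t3}(b). Taking $N=1$, $c_1=0$ and $d_1=0$ shows that (ii) implies (iii).

For the remaining implication we use Simons' inequality \cite[Lemma 2]{Si}: \emph{let $F_1,F_2,\ldots$ be a uniformly bounded sequence of real functions on a set $Z$, and suppose that $\sum_jp_jF_j$ attains its supremum on $Z$ whenever $p_j\ge0$ and $\sum_jp_j=1$. Then}
\[
\inf_{F\in\operatorname{conv}\{F_j\}}\ \sup_Z F\le\sup_Z\ \limsup_{j\to\infty}F_j .
\]
Assume (iii), and take $Z:=\Mo$ and $F_j(\eta):=\eta((w-j)^+)$. By Theorem \ref{t1}(a), $0\le F_j\le C$ and $F_j\downarrow0$ pointwise. Moreover, $\sum_jp_jF_j(\eta)=\eta(r)$ for $r:=\sum_jp_j(w-j)^+$. This sum is locally finite, so $r$ is continuous, and $0\le r\le w$. By (iii) the supremum is attained. Hence, for each $\varepsilon>0$, some finite convex combination $F$ of the $F_j$ is at most $\varepsilon$ on $\Mo$. Since $F_j\le F$ for all large $j$, (i) follows.
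\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
If $q^*$ is bounded on $D$, then $\lambda I_D$ is bounded, and (\ref{LP}) is (\ref{bal}) for $g=I_D$. So every $\eta\in\Mc$ is feasible, by Theorem \ref{t1}. Conversely, by (\ref{loc}), a feasible $\eta$ satisfies (\ref{bal}) for indicators of Borel subsets of each set $\{w<R\}$. By monotone convergence it satisfies (\ref{bal}) for all $g\in\cG$, so $\eta\in\Mc$ by Theorem \ref{t2}. The other assertions now follow from Theorems \ref{t2} and \ref{t3}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A99} Altman, E. (1999). \textit{Constrained Markov Decision Processes}. Chapman \& Hall/CRC, Boca Raton.

\bibitem{BS} Bertsekas, D. P. and Shreve, S. E. (1978). \textit{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, New York.

\bibitem{Bi} Billingsley, P. (1999). \textit{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

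\bibitem{DHP} Dufour, F., Horiguchi, M. and Piunovskiy, A. B. (2012). The expected total cost criterion for Markov decision processes under constraints: A convex analytic approach. \textit{Adv. in Appl. Probab.} \textbf{44} 774--793.

\bibitem{F04} Feinberg, E. A. (2004). Continuous time discounted jump Markov decision processes: A discrete-event approach. \textit{Math. Oper. Res.} \textbf{29} 492--524.

\bibitem{F12} Feinberg, E. A. (2012). Reduction of discounted continuous-time MDPs with unbounded jump and reward rates to discrete-time total-reward MDPs. In \textit{Optimization, Control, and Applications of Stochastic Systems} 77--97. Birkh\"auser, New York.

\bibitem{FJN} Feinberg, E. A., Ja\'skiewicz, A. and Nowak, A. S. (2018). Constrained discounted Markov decision processes with Borel state spaces. arXiv:1806.00190.

\bibitem{FMS} Feinberg, E. A., Mandava, M. and Shiryaev, A. N. (2020). Sufficiency of Markov policies for continuous-time jump Markov decision processes. arXiv:2003.01342.

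\bibitem{Fe} Feller, W. (1940). On the integro-differential equations of purely discontinuous Markoff processes. \textit{Trans. Amer. Math. Soc.} \textbf{48} 488--515.

\bibitem{G07} Guo, Xianping (2007). Continuous-time Markov decision processes with discounted rewards: The case of Polish spaces. \textit{Math. Oper. Res.} \textbf{32} 73--87.

\bibitem{GP} Guo, Xianping and Piunovskiy, A. (2011). Discounted continuous-time Markov decision processes with constraints: Unbounded transition and loss rates. \textit{Math. Oper. Res.} \textbf{36} 105--132.

\bibitem{GS} Guo, Xianping and Song, X. (2011). Discounted continuous-time constrained Markov decision processes in Polish spaces. \textit{Ann. Appl. Probab.} \textbf{21} 2016--2049. arXiv:1201.0089.

\bibitem{GPZ} Guo, Xin, Piunovskiy, A. and Zhang, Y. (2016). Note on discounted continuous-time Markov decision processes with a lower bounding function. arXiv:1612.00744.

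\bibitem{J} Jacod, J. (1975). Multivariate point processes: Predictable projection, Radon--Nikodym derivatives, representation of martingales. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{31} 235--253.

\bibitem{PZ} Piunovskiy, A. and Zhang, Y. (2011). Discounted continuous-time Markov decision processes with unbounded rates: The convex analytic approach. \textit{SIAM J. Control Optim.} \textbf{49} 2032--2061.

\bibitem{Si} Simons, S. (1972). A convergence theorem with boundary. \textit{Pacific J. Math.} \textbf{40} 703--708.

\end{thebibliography}

\end{document}
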